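# The sandpile and Smith groups of all Hamming graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Smith normal form of $\Delta+aI$, where $\Delta$ is the Laplacian of the Hamming graph $H(n,q)$, for all $n$, all $q$ and all integers $a$. This gives the sandpile group and the Smith group of every Hamming graph, including their parts at primes dividing $q$. The proof uses a $p$-adic branching rule for the incidence sequence of the Boolean lattice.

## 1. Introduction

The Hamming graph $H(n,q)$ is the $n$-th Cartesian power of the complete graph $K_q$, $q\ge2$. Its *sandpile group* (or critical group) is the torsion subgroup of $\operatorname{coker}\Delta$. Its *Smith group* is the cokernel of the adjacency matrix $n(q-1)I-\Delta$.

### Previous results

- For primes $p\nmid q$, the $p$-parts can be read off from the eigenvalues. This is due to Bai [3] for the cube, to Jacobson, Niedermaier and Reiner [11] for sandpile groups of products of complete graphs, and to Ducey and Jalil [8] in general.
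- For $n=2$ both groups are known [4, 7].
- For $q=2$, Chandler, Sin and Xiang [5] determined the Smith group.
- For the 2-part of the sandpile group when $q=2$, Bai [3] counted the cyclic factors and those of order 2. Gao, Marx-Kuo, McDonald and Yuen [9] found the largest $n-1$ factors. A 2026 preprint of Amichis Luengo [1] announces the whole 2-part for every $n$. I know it only through its citation in arXiv:2612.16423, so I cannot compare methods. It is not used here, and I claim no priority for that case.

I know of no earlier determination of either group for all $n$, for even one value $q\ge3$. We settle the problem for all $n$ and $q$, and for every diagonal shift.

### Statement of the results

Fix a prime $p$. Let $O=\mathbb Z_p$ have valuation $v$, with $v(0)=\infty$ and $O/p^\infty=O$. For $c,t\in pO$ put
$$f_k(y)=\frac{y(y+t)\cdots(y+(k-1)t)}{k!},\qquad w(N,c)=v\big(Nf_N(c)\big).$$

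A *digit term* is an integer $bp^i$ with $1\le b\le p-1$. Let $N\ge1$, and let $d_1,\dots,d_s$ be digit terms with $v(N)>v(d_1)>\dots>v(d_s)$. We define a multiset $E(N;d_1,\dots,d_s;c)$ of $2^s$ exponents. For $s=0$ it is $\{w(N,c)\}$. For $s>0$ put $d=d_1$ and $\theta=w(N,c+dt)$, and set
$$
\begin{aligned}
E(N;d_1,\dots,d_s;c)={}&\{\min(\theta,\;r+v(N)-v(d)) : r\in E(N-d;d_2,\dots,d_s;c+dt)\}\\
&\sqcup\{\max(\theta,\;r): r\in E(N+d;d_2,\dots,d_s;c)\}.
\end{aligned}\tag{1}
$$

For $M\ge1$, write $M=N+d_1+\dots+d_s$ as the sum of the nonzero terms of its base-$p$ expansion, in decreasing order. Define
$$
G_M(c)=\Big(\bigoplus_{k=1}^{N-1}O/k\Big)^{2^s}\oplus\bigoplus_{r\in E(N;d_1,\dots,d_s;c)}O/p^r,
\qquad
\chi_M(z)=\frac{1-z^N}{1-z}\prod_{i=1}^s(1+z^{d_i}).
$$
The polynomial $\chi_M$ is monic and palindromic of degree $M-1$. So there are unique integers $\mu(n,j)$ with
$$(1+z)^n=\sum_{0\le j\le n/2}\mu(n,j)\,z^j\chi_{n+1-2j}(z).\tag{2}$$
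They are nonnegative, by fact (S3) in Section 3.

On the free $O$-module with basis the subsets of $\{1,\dots,n\}$, define $U(A)=\sum_{i\notin A}A\cup\{i\}$ and $D(A)=|A|\,A$.

**Theorem 1.** For all $n\ge0$ and $c,t\in pO$,
$$\operatorname{coker}(U+tD+c)\cong\bigoplus_{0\le j\le n/2}G_{n+1-2j}(c+jt)^{\mu(n,j)}.$$

**Theorem 2.** Let $\Delta$ be the Laplacian of $H(n,q)$, let $p\mid q$, and let $a\in\mathbb Z$. If $p\nmid a$, then $\Delta+aI$ is invertible over $O$. If $p\mid a$, then, with $t=q$ and $0^0=1$,
$$
\operatorname{coker}(\Delta+aI)\otimes O\cong
\bigoplus_{m=0}^n\ \bigoplus_{0\le j\le m/2}
G_{m+1-2j}\big(a+(n-m+j)q\big)^{\binom nm(q-2)^{n-m}\mu(m,j)}.
$$

For $p\nmid q$ the known answer is $\bigoplus_k\big(O/(a+kq)\big)^{\binom nk(q-1)^k}$. So Theorem 2 completes the Smith normal form over $\mathbb Z$. The sandpile group is the torsion part for $a=0$, and the Smith group is the case $a=-n(q-1)$.

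**Corollary 3.** Let $p\mid q$ and $p\nmid q_1\cdots q_l$. The Laplacian $\Delta'$ of $H(n,q)\,\square\,K_{q_1}\square\cdots\square\,K_{q_l}$ satisfies
$$
\operatorname{coker}(\Delta'+a)\otimes O\cong\bigoplus_{J\subseteq\{1,\dots,l\}}
\Big(\operatorname{coker}\big(\Delta+a+\textstyle\sum_{i\in J}q_i\big)\otimes O\Big)^{\prod_{i\in J}(q_i-1)}.
$$
Hence both groups are determined for every product of complete graphs in which any two sizes are equal or coprime.

Products in which $p$ divides two different sizes are not treated here.

### The method

The method resembles that of Siemons and Smith [13]. They prove a branching rule for a whole incidence sequence, maps included. They then compute its homology by induction, and as an alternating sum of permutation modules.

We take similar steps for the Boolean incidence sequence over $\mathbb Z_p$, with Smith forms in place of homology over a field. Their rule moves an index by $\pm1$. Ours leads to the moves $N\mapsto N\pm d$ in (1), one for each digit. Their Betti numbers, in the Boolean limit, are among our multiplicities. Indeed, if $n+1-2j<p$, then multiplying (2) by $1-z$ and reducing modulo $z^p-1$ gives
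$$\mu(n,j)=\sum_{k\in\mathbb Z}\left[\binom n{j+kp}-\binom n{j-1+kp}\right]=\dim H^n_{j,1}.$$

## 2. Incidence sequences

An *incidence sequence* is a graded free $O$-module $X=\bigoplus_{h\ge0}X_h$ of finite rank, with an operator $U:X_h\to X_{h+1}$ whose divided powers $U^{(k)}=U^k/k!$ preserve $X$. We call $h$ the *level*. Thus $X$ is a graded module over $\Gamma=\bigoplus_kO\,U^{(k)}$.

Let $D$ act on $X_h$ as $h$, and put
$$L=L_X=U+tD+c,\qquad \operatorname{ch}X=\sum_h(\operatorname{rank}X_h)z^h.$$
On a tensor product, $U$ acts as $U\otimes1+1\otimes U$. We write $z^jX$ for $X$ with its levels raised by $j$. This shift has the effect of replacing $c$ by $c+jt$.

Let $W_N=\Gamma/\Gamma_{\ge N}$, with basis $e_k=U^{(k)}e_0$ for $0\le k<N$. Put $B=W_2$. The operator in Theorem 1 is $L$ on $B^{\otimes n}$.

**Proof of Theorem 2 and Corollary 3, given Theorem 1.** Let $x_1,\dots,x_q$ be the standard basis of $\mathbb Z^q$. Another basis is
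$$e_0=x_1,\qquad e_1=qx_1-\textstyle\sum_ix_i,\qquad x_i-x_1\quad(2\le i\le q-1).$$
The Laplacian of $K_q$ sends $e_0$ to $e_1$ and multiplies the other basis vectors by $q$. So over $O$ it is $U+qD$ on $B\oplus(zW_1)^{q-2}$. Taking tensor powers, $\Delta$ is $U+qD$ on
$$\bigoplus_m\big(z^{n-m}B^{\otimes m}\big)^{\binom nm(q-2)^{n-m}}.$$
(For $q=2$ this form appears, up to transposition, in [5].) The operator is nilpotent modulo $p$, which settles the case $p\nmid a$. Theorem 1 gives the case $p\mid a$.

If $p\nmid q_i$, then $O^{q_i}$ is the direct sum of the constant vectors and the sum-zero vectors. The Laplacian of $K_{q_i}$ acts on these as $0$ and $q_i$. This gives Corollary 3. ∎

The rest of the proof concerns Theorem 1. If all exponents are truncated at a fixed bound, both sides of Theorem 1 are locally constant functions of $(c,t)$. By density **we may assume from now on that $t\ne0$ and $c\notin t\mathbb Z$.** Then every $L+ht$ with $h\in\mathbb Z$ is invertible over $\mathbb Q_p$.

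### Smith exponents

An invertible matrix $A$ over $\mathbb Q_p$ is equivalent, by row and column operations over $O$, to some $\operatorname{diag}(p^{r_i})$. Write $\operatorname{Sm}A=\sum_i[r_i]$, an element of the free abelian group on symbols $[r]$, $r\in\mathbb Z$. Define linear maps on this group by
$$\min\nolimits_\theta[r]=[\min(\theta,r)],\qquad \max\nolimits_\theta[r]=[\max(\theta,r)],\qquad \tau_\kappa[r]=[r+\kappa].$$
Note that $\min_\theta\operatorname{Sm}A$ depends only on the entries of $A$ modulo $p^\theta O$.

### Functions of $L$

Put $\nabla\phi(y)=(\phi(y+t)-\phi(y))/t$, and let $f_k=0$ for $k<0$. We have
$$
\begin{gathered}
f_k(y)f_j(y+kt)=\tbinom{j+k}{j}f_{j+k}(y),\qquad \nabla^jf_k(y)=f_{k-j}(y+jt),\\
f_k(y+y')=\textstyle\sum_jf_j(y)f_{k-j}(y').
\end{gathered}\tag{3}
$$
Also $f_k(pO)\subseteq O$, because $v(k!)\le k$.

Since $[D,U]=U$, we have $L=e^{-U/t}(tD+c)e^{U/t}$. So for any rational function $\phi$ without poles in $c+t\mathbb Z$,
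$$\phi(L)x=\sum_j(\nabla^j\phi)(c+ht)\,U^{(j)}x\qquad(x\in X_h).\tag{4}$$
This has three consequences.

**(a)** The operators $f_k(\pm L_X+ht)$, $h\in\mathbb Z$, preserve $X$. For the minus sign use $f_k(-y)=(-1)^kf_k(y-(k-1)t)$.

**(b)** Suppose $X$ has levels at most $d$, and $\nabla^j\phi(c)\in O$ for $0\le j\le d$. Then $\phi(L_X)$ preserves $X$. Indeed, the identity $\nabla^j\phi(y+t)=\nabla^j\phi(y)+t\nabla^{j+1}\phi(y)$ gives $\nabla^j\phi(c+ht)\in O$ whenever $h+j\le d$.

**(c)** For $\phi=f_k$, (4) is a polynomial identity in $c$, so we may substitute an operator for $c$. Thus, for $x'\in X'_h$ and $x\in X$,
$$f_k(L_{X'\otimes X})(x'\otimes x)=\sum_jU^{(j)}x'\otimes f_{k-j}\big(L_X+(h+j)t\big)x.\tag{5}$$

The following lemma handles the leading digit.

**Lemma 4.** If $N$ is a digit term and $X$ is an incidence sequence, then
$$\operatorname{Sm}L_{W_N\otimes X}=(\operatorname{rank}X)\sum_{k=1}^{N-1}[v(k)]+\operatorname{Sm}\big(Nf_N(L_X)\big).$$

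*Proof.* Write $L=L_{W_N\otimes X}$. Define maps $X\to W_N\otimes X$ by
$$b_k(x)=f_k(L)(e_0\otimes x),\qquad b'_k(x)=f_k(L+t)(e_0\otimes x).$$
By (5), each is $e_k\otimes x$ plus integral terms involving $e_j$ with $j<k$. So $W_N\otimes X=\bigoplus_{k<N}b_k(X)=\bigoplus_{k<N}b'_k(X)$. Moreover $Lb'_k=(k+1)b_{k+1}$.

The operator $U+tD$ on $W_N$ has eigenvalues $0,t,\dots,(N-1)t$. Hence $f_N\big(L-1\otimes L_X-(N-1)t\big)=0$. Expanding by (3) gives
$$b_N(x)=-\sum_{k<N}b_k\Big(f_{N-k}\big(-L_X-(N-1)t\big)x\Big).$$

Write $L$ as a block matrix from the $b'$-decomposition to the $b$-decomposition. Its first $N-1$ columns have single entries $1,\dots,N-1$, in rows $1,\dots,N-1$. Its last column is divisible by $N$, and has the entry $\pm Nf_N(L_X)$ in row $0$. Since $N$ is a digit term, $v(k)\le v(N)$ for $1\le k<N$. Column operations therefore clear the rest of the last column. ∎

## 3. The branching rule

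A *lattice of degree $\ell$* is a homogeneous polynomial representation of $GL_2$ over $O$, of degree $\ell$, that is free of finite rank. Equivalently, it is an $O$-free finitely generated module over the Schur algebra $S_O(2,\ell)$.

Such a lattice is an incidence sequence. The weight $(\ell-h,h)$ has level $h$, and the two root operators $U$ and $\partial$ raise and lower the level. The natural module is $B$, the Weyl module of highest weight $(N-1,0)$ is $W_N$, and $z$ is the determinant twist. On $B^{\otimes n}$, the operator $\partial$ is the Boolean incidence map of [13].

We use three standard facts.

**(S1)** The algebra $S_O(2,\ell)\otimes\mathbb Q_p$ is split semisimple. Its simple modules are $z^hW_{\ell+1-2h}\otimes\mathbb Q_p$ for $0\le h\le\ell/2$. In any rational representation over $\mathbb Q_p$, if $u$ has weight $(a_1,a_2)$ and $\partial u=0$, then
$$U^{(k)}\partial^{(k)}\,U^{(s)}u=\binom sk\binom{a_1-a_2-s+k}{k}U^{(s)}u.$$

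**(S2)** Projective $S_O(2,\ell)$-lattices with equal characters are isomorphic. This follows from Brauer reciprocity and the unitriangularity of the decomposition matrix; see [10].

**(S3)** A lattice is *tilting* if its reduction modulo $p$ has both a Weyl filtration and a dual Weyl filtration. Direct sums and tensor products of tilting lattices are tilting. Tilting lattices of equal degree and character are isomorphic [12, Chapter II.E]. By Donkin's tensor product formula [6], the indecomposable ones of degree $n$ have characters $z^j\chi_{n+1-2j}$. We use this last statement only to see that $\mu(n,j)\ge0$.

If $N$ is a digit term, then $W_N$ is tilting. Indeed, the natural map $W_N\to\operatorname{Sym}^{N-1}B$ is diagonal with entries $\binom{N-1}{k}$, and these are units by Lucas's theorem. In particular $B$ is tilting.

We also use the following consequence of Vandermonde's identity:
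$$\binom{N+a}{k}\equiv\binom ak\pmod p\qquad(a\in\mathbb Z,\ 0\le k<p^{v(N)}).\tag{6}$$
In particular, $\binom{N+k}{k}$ is a unit for such $k$.

**Lemma 5.** If $X$ is a lattice of degree $d<p^{v(N)}$, then $W_N\otimes X$ is a projective $S_O(2,N-1+d)$-module.

*Proof.* For a lattice $Y$ of degree $N-1+d$, let $Z(Y)$ be the $(N-1,0)$-weight space of $X^*\otimes Y$. The universal property of $W_N$ gives
$$\operatorname{Hom}_{GL_2}(W_N\otimes X,Y)=Z(Y)\cap\ker\partial.$$
Consider the truncated extremal projector (compare [2])
$$\pi=\sum_{k=0}^d(-1)^k\binom{N+k}{k}^{-1}U^{(k)}\partial^{(k)}.$$
By (6) it preserves $Z(Y)$.

The space $Z(Y)\otimes\mathbb Q_p$ is spanned by vectors $U^{(s)}u$, where $0\le s\le d$, $\partial u=0$, and $u$ has weight $(N-1+s,-s)$. If $s=0$, then $\pi$ fixes this vector. If $s\ge1$, then by (S1) it multiplies the vector by
$$\sum_{k=0}^s(-1)^k\binom sk\frac{(N+k+1)\cdots(N+k+s-1)}{(N+1)\cdots(N+s-1)}.$$
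This is an $s$-th difference of a polynomial of degree $s-1$ in $k$, so it is zero. Thus $Z(Y)\cap\ker\partial=\pi Z(Y)$.

The functor $Y\mapsto\pi Z(Y)$ preserves surjections. So a surjection from a free module onto $W_N\otimes X$ splits. ∎

**Proposition 6 (branching rule).** Let $d$ be a digit term with $v(d)<v(N)$. There is a lattice $\Theta$ with the following properties.

1. If $X^+$ and $X^-$ are lattices of degree $d$ with $\operatorname{ch}X^+-\operatorname{ch}X^-=1+z^d$, then
$$W_N\otimes X^+\cong\Theta\oplus(W_N\otimes X^-).$$
2. There are $g_0\in\Theta_0$ and $g_1\in\Theta_d$ such that the vectors $U^{(k)}g_0$ and $U^{(k)}g_1$, for $0\le k<N$, form a basis of $\Theta$. For some unit $\gamma$,
$$U^{(N)}g_0=\gamma\,U^{(N-d)}g_1,\qquad U^{(N)}g_1=0.$$

*Proof.* Note that $d<p^{v(N)}\le N$. Let $S=S_O(2,N-1+d)$, and let $\xi\in S$ be the idempotent of the weight $(N-1,d)$. By (S1),
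$$S\xi\otimes\mathbb Q_p\cong\bigoplus_{h=0}^dz^hW_{N+d-2h}\otimes\mathbb Q_p .$$
By the Clebsch–Gordan formula, $Y=W_N\otimes W_{d+1}$ has the same character. So $S\xi\cong Y$ by Lemma 5 and (S2).

*Part 1.* The algebra $\xi S\xi$ embeds in $\mathbb Q_p^{d+1}$ through its action on the level-$d$ lines of these $d+1$ simple modules. For $1\le k\le d$ put $a_k=\xi U^{(k)}\partial^{(k)}\xi$. By (S1) and (6), its $h$-th coordinate is
$$\binom{d-h}{k}\binom{N-1-h+k}{k}\equiv(-1)^k\binom{d-h}{k}\binom hk\pmod p.$$
For $h\in\{0,d\}$ this is zero modulo $p$. For $0<h<d$ we have $v(h)=v(d-h)$, because $d$ is a digit term. The choice $k=p^{v(h)}$ then gives a unit, by Lucas's theorem.

So the coordinates of $\prod_{k=1}^d(\xi-a_k^{p-1})$ are $1$ modulo $p$ at $h=0,d$, and $0$ modulo $p$ elsewhere. Its $p^m$-th powers converge to an idempotent $\varepsilon\in\xi S\xi$ supported on $\{0,d\}$. Put $\Theta=S\varepsilon$. It is a projective summand of $Y$, and
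$$\operatorname{ch}\Theta=\operatorname{ch}W_{N+d}+z^d\operatorname{ch}W_{N-d}=(1+z^d)\operatorname{ch}W_N .$$
Part 1 now follows from Lemma 5 and (S2).

*Part 2.* The vector $g_0=e_0\otimes e_0$ spans $Y_0=\Theta_0$. For $k<N+d$, the vector $U^{(k)}g_0=\sum_{i+j=k}e_i\otimes e_j$ is nonzero modulo $p$. By the character of $\Theta$, the vector $U^{(j)}g_0$ therefore spans $\Theta_j$ for $j<d$. Likewise $U^{(d)}g_0$ extends by some $g_1$ to a basis of $\Theta_d$.

By triangularity, the vectors $U^{(k)}(e_0\otimes e_j)$ with $k<N$ and $j\le d$ span $Y$. Projecting to $\Theta$ gives $\Theta=\sum_{k<N,\,j\le d}U^{(k)}\Theta_j$. Now
$$U^{(k)}U^{(j)}g_0=\tbinom{k+j}{j}U^{(k+j)}g_0.$$
If $k+j\ge N$, then $0\le k+j-N<j$, so the coefficient is divisible by $p$, by (6). By Nakayama's lemma the $2N$ stated vectors span $\Theta$. They form a basis because $\Theta$ has rank $2N$.

In this basis, $\Theta_N$ is spanned by $U^{(N-d)}g_1$, and $\Theta_{N+d}=0$. Since $U^{(N)}g_0$ is nonzero modulo $p$, both relations follow. ∎

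## 4. The effect of branching on Smith forms

Keep $N$, $d$ and $X^\pm$ as in Proposition 6. Put
$$\alpha(y)=f_N(y),\quad\beta(y)=f_{N-d}(y+dt),\quad\delta(y)=f_N(y+dt),\qquad P=\begin{pmatrix}\alpha&0\\ \beta&\delta\end{pmatrix}.$$
For an incidence sequence $X$, the matrix $P(L_X)$ acts on $X\oplus X$.

**Lemma 7.** For every incidence sequence $X$,
$$\operatorname{Sm}f_N(L_{X^+\otimes X})-\operatorname{Sm}f_N(L_{X^-\otimes X})=\operatorname{Sm}P(L_X).$$

*Proof.* For a nonnegatively graded $\Gamma$-module $Y$, let $C(Y)$ be the quotient of $\bigoplus_{h\le N+d}Y_h\otimes X$ by the relations
$$U^{(k)}u\otimes x=(-1)^k\,u\otimes f_k(L_X+ht)x\qquad(u\in Y_h,\ h+k\le N+d).\tag{7}$$
The functor $C$ is additive and right exact, and it depends only on levels at most $N+d$.

If $Y$ is free on one generator $g$ of level at most $N+d$, then $C(Y)=g\otimes X\cong X$. This holds because the first identity in (3) makes the relations (7) consistent. We can therefore compute $C(Y)$ by applying (7) to any presentation of $Y$ that is valid in levels at most $N+d$.

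First take $Y=W_N\otimes X'$ with $X'=X^\pm$. By triangularity, $\Gamma\otimes X'$ is a free $\Gamma$-module on $e_0\otimes X'$. The kernel of its map onto $Y$ is $\Gamma_{\ge N}\otimes X'$. Since $\binom{N+k}{k}$ is a unit for $k\le d$, triangularity also shows that $e_N\otimes X'$ generates this kernel in levels at most $N+d$. We have
$$e_N\otimes x'=\sum_j(-1)^jU^{(N-j)}\big(e_0\otimes U^{(j)}x'\big).$$
For $x'$ of level $h$, (7) turns this relation into
$$(-1)^N\sum_jU^{(j)}x'\otimes f_{N-j}\big(L_X+(h+j)t\big)x .$$
By (5), $C(W_N\otimes X')\cong\operatorname{coker}f_N(L_{X'\otimes X})$.

Next take $Y=\Theta$. The two relations of Proposition 6 present $\Theta$ in levels at most $N+d$. Indeed, applying $U^{(k)}$ to the first eliminates $U^{(N+k)}g_0$ for $0\le k\le d$, and the second eliminates $U^{(N)}g_1$. Only the basis vectors remain. Applying (7) to these two relations gives $P(L_X)$, up to scaling rows and columns by units. So $C(\Theta)\cong\operatorname{coker}P(L_X)$.

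Now apply $C$ to the branching rule. This proves the identity for the positive exponents. It also holds for the exponent $0$, because $\operatorname{rank}X^+=\operatorname{rank}X^-+2$. ∎

The next lemma is the source of the minima and maxima in (1).

**Lemma 8.** Suppose that $X$ has levels at most $d$. Put $\kappa=v(N)-v(d)$ and $\vartheta=v(f_N(c+dt))$. Then
$$\operatorname{Sm}P(L_X)=\min\nolimits_\vartheta\operatorname{Sm}f_{N-d}(L_X+dt)+\max\nolimits_\vartheta\tau_{-\kappa}\operatorname{Sm}f_{N+d}(L_X).$$

*Proof.* Put $b=\binom Nd$, $\eta=\alpha\delta/\beta$, and $\lambda=\delta(c)$. Thus $\lambda$ is a scalar of valuation $\vartheta$. From $b=\frac Nd\binom{N-1}{d-1}$ and (6) we get $v(b)=\kappa$. By (3),
$$\frac\alpha\beta=\frac{f_d(y)}b,\qquad\frac\delta\beta=\frac{f_d(y+Nt)}b,\qquad\eta=\binom{N+d}{d}\frac{f_{N+d}(y)}b.\tag{8}$$

*Step 1: the four functions*
$$\alpha/\beta,\qquad\delta/\beta,\qquad\eta/\lambda,\qquad\lambda/\beta,\tag{9}$$
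*evaluated at $L_X$, are congruent modulo $\operatorname{End}_O(X)$.*

For $0\le j\le d$, the values of $\nabla^j$ of these functions at $y=c$ are, respectively,
$$A_j=\frac{f_{d-j}(c+jt)}b,\qquad A'_j=\frac{f_{d-j}(c+(N+j)t)}b,$$
$$A_j\prod_{m=d-j+1}^d\Big(1+\frac Nm\Big),\qquad A'_j\prod_{m=d-j+1}^d\Big(1-\frac Nm\Big).$$

The first two values follow at once from (3) and (8). For the third, use
$$f_{d-j}(c+jt)\,\lambda=\tbinom{N+d-j}{d-j}f_{N+d-j}(c+jt).$$
This gives $A_j\binom{N+d}{d}/\binom{N+d-j}{d-j}$, which is the stated product. For the fourth, use
$$\nabla^j\frac1{f_m}=\frac{(-1)^jm}{(m+j)f_{m+j}},\qquad
f_{N-d+j}(c+dt)\,f_{d-j}(c+(N+j)t)=\tbinom N{d-j}\lambda,$$
with $m=N-d$. This gives $(-1)^jA'_j\binom{N-1}{d}/\binom{N-1}{d-j}$, again the stated product.

Both $A_j$ and $A'_j$ lie in $p^{-\kappa}O$. Since $d$ is a digit term, $N/m\in p^\kappa O$ for $1\le m\le d$. So the third and fourth values are congruent modulo $O$ to $A_j$ and $A'_j$. Finally,
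$$f_m(Nt)=t^m\,\frac Nm\binom{N+m-1}{m-1}\in p^\kappa O\qquad(1\le m\le d),$$
so the addition formula in (3) gives $A'_j-A_j\in O$. Step 1 now follows from consequence (b) of (4).

*Step 2: the exponents below $\vartheta$.* From here on, evaluate all functions at $L_X$, and let $\rho=\operatorname{rank}X$. By Step 1, the commuting operators
$$a_1=\frac{\alpha-\lambda}\beta,\qquad a_2=\frac{\delta-\lambda}\beta,\qquad a_3=\frac{a_1\delta}{\lambda}=\frac\eta\lambda-\frac\delta\beta$$
preserve $X$. We compute
$$\begin{pmatrix}1&-a_1\\0&1\end{pmatrix}P\begin{pmatrix}1&-a_2\\0&1\end{pmatrix}=\begin{pmatrix}\lambda&-\lambda(a_2+a_3)\\ \beta&\lambda\end{pmatrix}.$$
Modulo $\lambda\operatorname{End}_O(X)$, only the block $\beta$ remains. Hence
$$\min\nolimits_\vartheta\operatorname{Sm}P=\min\nolimits_\vartheta\operatorname{Sm}\beta+\rho[\vartheta].\tag{10}$$
This step used only commutativity and the congruence of the four operators (9). It did not use the integrality of $\alpha$, $\beta$, $\delta$ or $\lambda$.

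*Step 3: the exponents above $\vartheta$.* Up to signs of rows and columns, $P^{-1}$ has the same shape as $P$, with $(\alpha,\beta,\delta)$ replaced by $(\alpha^{-1},\eta^{-1},\delta^{-1})$. If we also replace $\lambda$ by $\lambda^{-1}$, the four operators (9) are merely permuted. So Step 2 applies to $P^{-1}$, with $-\vartheta$ in place of $\vartheta$. Inversion negates Smith exponents, so
$$\max\nolimits_\vartheta\operatorname{Sm}P=\max\nolimits_\vartheta\operatorname{Sm}\eta+\rho[\vartheta].\tag{11}$$

Add (10) and (11), and use $[\min(\vartheta,r)]+[\max(\vartheta,r)]=[r]+[\vartheta]$. This gives
$$\operatorname{Sm}P=\min\nolimits_\vartheta\operatorname{Sm}\beta+\max\nolimits_\vartheta\operatorname{Sm}\eta.$$
By (6) and (8), $\eta$ is a unit times $p^{-\kappa}f_{N+d}(L_X)$. ∎

## 5. Proof of Theorem 1

Let $\mathcal P_e$ be the group of polynomials $\phi\in\mathbb Z[z]$ with $z^e\phi(1/z)=\phi(z)$. It has a basis consisting of the characters $z^j(1+z)^{e-2j}$ of the tilting lattices
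$$X_{e,j}=z^jB^{\otimes(e-2j)}\qquad(0\le j\le e/2).$$
These lattices have degree $e$. For $N\ge1$, define a linear map $\sigma_N(\,\cdot\,;c)$ on $\mathcal P_e$ by
$$\sigma_N(\operatorname{ch}X_{e,j};c)=\operatorname{Sm}\big(Nf_N(L_{X_{e,j}})\big).$$

Let $d$ be a digit term with $v(d)<v(N)$, and let $e\le d$. Put $\kappa=v(N)-v(d)$ and $\theta=w(N,c+dt)$. We claim that for all $\phi\in\mathcal P_e$,
$$\sigma_N\big((1+z^d)\phi;c\big)=\min\nolimits_\theta\tau_\kappa\,\sigma_{N-d}(\phi;c+dt)+\max\nolimits_\theta\sigma_{N+d}(\phi;c).\tag{12}$$

Both sides are linear in $\phi$, so we may take $\phi=\operatorname{ch}X$ with $X=X_{e,j}$. Write $1+z^d=\operatorname{ch}X^+-\operatorname{ch}X^-$, where $X^\pm$ are direct sums of lattices $X_{d,i}$. Since $X_{d,i}\otimes X_{e,j}=X_{d+e,i+j}$, Lemma 7 shows that the left side of (12) is $\tau_{v(N)}\operatorname{Sm}P(L_X)$. Lemma 8, together with $v(N\pm d)=v(d)$, gives the right side.

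Formula (12) is the recursion (1). It can be iterated, because $d_2+\dots+d_s<d_1$ and $v(N\pm d_1)=v(d_1)>v(d_2)$. Also $\sigma_N(1;c)=[w(N,c)]$. Induction on $s$ gives
$$\sigma_N\Big(\prod_{i=1}^s(1+z^{d_i});c\Big)=\sum_{r\in E(N;d_1,\dots,d_s;c)}[r].\tag{13}$$

By (S3), the assignment $\operatorname{ch}T\mapsto\operatorname{Sm}L_T$, for tilting lattices $T$ of degree $n$, extends to a well-defined linear map $\Phi$ on $\mathcal P_n$.

Fix $j$, and write $M=n+1-2j=N+d_1+\dots+d_s$ in digit terms. Put $e=M-N$, and expand
$$\prod_i(1+z^{d_i})=\sum_lm_l\operatorname{ch}X_{e,l},\qquad m_l\in\mathbb Z.$$
Then $\sum_lm_l\operatorname{rank}X_{e,l}=2^s$, and
$$z^j\chi_M=\sum_lm_l\operatorname{ch}\big(W_N\otimes z^jX_{e,l}\big).$$
The lattices on the right are tilting of degree $n$, because $N$ is a digit term. Lemma 4 and (13) give
$$\Phi(z^j\chi_M)=2^s\sum_{k=1}^{N-1}[v(k)]+\sum_{r\in E(N;d_1,\dots,d_s;c+jt)}[r].$$
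These are the exponents of $G_M(c+jt)$. Applying $\Phi$ to (2) proves Theorem 1. ∎

## 6. Examples

Write $\mathcal K$ for the sandpile group and $C_m$ for the cyclic group of order $m$.

**Dimension 2.** The formulas give $\mathcal K(H(2,q))\cong C_{2q}^{(q-2)^2+1}\oplus C_{2q^2}^{2(q-2)}$, in agreement with [7].

**Dimension 3.** With $\epsilon=\gcd(2,q)$, they give
$$\mathcal K(H(3,q))\cong C_2\oplus C_{2q^2}\oplus C_{3q}^{(q-2)^3}\oplus C_{6q^2}^{3(q-2)^2+1}\oplus\big(C_{2\epsilon q}\oplus C_{6q^3/\epsilon}\big)^{3(q-2)}.$$

**A ternary case.** The Sylow 3-subgroup of $\mathcal K(H(4,3))$ is $C_3^2\oplus C_9^7\oplus C_{27}^8\oplus C_{81}^{17}$. Its order is $3^{108}$, as the matrix-tree theorem requires.

**A case with two branching steps.** Take $p=t=2$ and $n=6$. Then $(1+z)^6=\chi_7+4z\chi_5+4z^2\chi_3$, and
$$E(4;2,1;0)=\{3,6,6,\infty\},\qquad E(4;1;2)=\{6,6\},\qquad E(2;1;4)=\{2,5\}.$$
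So the Sylow 2-subgroup of $\mathcal K(H(6,2))$ is $C_2^{12}\oplus C_4^4\oplus C_8\oplus C_{32}^4\oplus C_{64}^{10}$. It has 31 cyclic factors, 12 of them of order 2, and its exponent is 64. This agrees with [3] and [9].
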